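\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\mc{\mathcal}
\newcommand{\sR}{\mathsf{R}}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{\textbf{On the Fate of AdS Black Strings at Large and Finite $D$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we show that the Gregory-Laflamme instability of the homogeneous AdS black string supported by a free scalar field does not die out in the nonlinear regime. An earlier large $D$ analysis reached the opposite conclusion. We trace this to a missing volume factor in the Klein-Gordon equation and derive the correct effective equations, in which the scalar acts as a friction. Their solutions always relax to static strings, and an unstable string has arbitrarily small perturbations that end on non-uniform ones. We then remove the large $D$ approximation. For every $D\geq5$ and every sufficiently long string thinner than the Hawking-Page radius, we construct exact initial data that coincide with the uniform string outside a compact set but have a larger horizon area. By the area theorem they cannot settle down to a uniform string. The perturbation can be arbitrarily small if the specific heat is negative, while the remaining strings in this range are at best metastable.
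\end{abstract}

\section{Introduction}

Thin black strings are unstable to long-wavelength perturbations, as found by Gregory and Laflamme (GL) \cite{GL}. In vacuum, the outcome depends on the dimension. Simulations at $D=5$ indicate that the horizon pinches off \cite{LP}, whereas at large $D$ the evolution stops at a non-uniform string \cite{EST,Phases}.

With a negative cosmological constant, an exact homogeneous black string exists if a massless scalar grows linearly along the string \cite{CO}. It was first argued to be stable, because the scalar perturbation obeys a decoupled equation with no growing mode \cite{CHO}. Growing metric modes were later found for thin strings \cite{HB,DM}. The numerical results of \cite{DM} place them in the range of negative specific heat, as expected from the Gubser-Mitra conjecture \cite{GM}. To our knowledge the only nonlinear study is that of Li and Zhang \cite{LZ}, who used the $1/D$ expansion \cite{largeD}. They found that regularity of the scalar at the horizon forces the string to be uniform, and inferred that the instability disappears at late time. The large $D$ effective theories of AdS black strings developed in \cite{Tsunami,LSW,ERW} concern pure Einstein gravity and do not cover this solution.

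The aim of this work is to settle whether the instability disappears. We find that it does not, by two independent methods. At large $D$, the obstruction of \cite{LZ} is absent. We obtain nonlinear effective equations and determine the late time behavior of all their solutions (Theorem \ref{thm1}). At any finite $D\geq5$, we construct initial data with the mass of the uniform string and a larger horizon area (Theorem \ref{thm2}). The second result involves no expansion, and it also reaches a range of strings with positive specific heat, for which no linear instability is known.

Section 2 contains the large $D$ study and section 3 the finite $D$ one.

\section{Large $D$ study}
\subsection{Setup}

In $D=n+4$ dimensions, with $16\pi G=1$, the field equations are
\be\label{eom}
R_{\mu\nu}=-\frac{D-1}{\ell^2}g_{\mu\nu}+\frac12\partial_\mu\psi\,\partial_\nu\psi,\qquad \nabla^2\psi=0 .
\ee
The uniform string of \cite{CO} is
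\be\label{UBS}
ds^2=-f_\mu dt^2+\frac{dr^2}{f_\mu}+dz^2+r^2d\Omega_{n+1}^2,\qquad \psi=\lambda z,
\ee
where
\be
f_\mu(r)=1-\frac{\mu}{r^n}+\frac{r^2}{\ell_c^2},\qquad \ell_c^2=\frac{D-2}{D-1}\ell^2,\qquad \lambda^2=\frac{2(D-2)}{\ell_c^2}.
\ee
We identify $z\sim z+L$, so $\psi$ is an axion with period $\lambda L$. The mass is proportional to $\mu L$. The specific heat is negative when the horizon radius $r_+$ is smaller than
\be
r_c=\sqrt{\frac{D-4}{D-2}}\,\ell_c ,
\ee
and the Hawking-Page transition \cite{HP} of the transverse black hole occurs at $r_+=\ell_c$.

\subsection{Large $D$ solutions}

In this section we use units with $r_+=1$ and define
\be
\alpha=\frac{r_+^2}{\ell_c^2},\qquad a=1+\alpha,\qquad \kappa=1-\alpha,\qquad \sR=r^n .
\ee
As in \cite{EST,LZ} we rescale $z\to z/\sqrt n$, so that its period becomes $\hat L=\sqrt n L$. The ansatz of \cite{LZ} can be written as
\be
ds^2=e^{\beta/n}(2dv\,dr-Bdv^2)+\frac{e^{2\gamma/n}}{n}(dz-Udv)^2+r^2d\Omega^2_{n+1},\qquad
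\psi=\frac{\lambda}{\sqrt n}\Big(z+\frac{\chi}{n}\Big),
\ee
where $B,U,\beta,\gamma,\chi$ are $\mc O(1)$ functions of $(v,\sR,z)$. We require regularity at the horizon. At large $\sR$ the deviation from $AdS_{D-1}\times S^1$ must fall off as $1/\sR$, up to powers of $\log\sR$ at higher orders in $1/n$.

Let a prime denote $\sR\partial_\sR$. At leading order, the sphere, $rz$, $zz$ and $rr$ components of (\ref{eom}) are
\be
(\sR B)'=a\sR,\qquad (\sR U')'=0,\qquad (\sR B\gamma'+\sR\,\partial_zU)'+\tfrac12\sR\,U'^2=0,\qquad \beta'=\gamma''.
\ee
The scalar does not appear here. In the $zz$ equation its leading stress cancels the cosmological term, and its other contributions are suppressed by $1/n$. The solution obeying the boundary conditions is
\be\label{LO}
B=a\Big(1-\frac{m}{\sR}\Big),\qquad U=\frac{p}{\sR},\qquad \gamma=-\beta=\frac{p^2}{2am\sR},
\ee
with integration functions $m(v,z)>0$ and $p(v,z)$. The horizon is at $\sR=m$.

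We now turn to the Klein-Gordon equation. Since $\sqrt{-g}\propto e^{(\beta+\gamma)/n}r^{n+1}$, its dominant part is $\partial_r[r^{n+1}(g^{rz}\partial_z\psi+g^{rr}\partial_r\psi)]=0$, that is
\be\label{KG}
(\sR U+\sR B\chi')'=0 .
\ee
By (\ref{LO}), $\sR U=p$ is independent of $\sR$, so the equation has no source. Regularity at $\sR=m$ and the falloff give $\chi=0$, \emph{for arbitrary} $m$ and $p$. At higher orders one meets $(\sR B\chi')'=\text{source}$, which can always be integrated regularly from the horizon.

This is where we depart from \cite{LZ}. In the present notation, the scalar equation written there is $(U+B\chi')'=0$. It lacks the factor $r^{n+1}\simeq\sR$ from the volume of the sphere. The resulting spurious source produces the logarithmic divergence at the horizon from which $p=0$ was deduced.

It remains to impose the two Codazzi constraints on a surface of constant $r$. By the Bianchi identity, once the radial equations are solved, these constraints multiplied by the volume element are independent of $r$. We may therefore evaluate them at large $\sR$ and keep only the $1/\sR$ terms. With $\mc N^2=e^{\beta/n}B$, the unit tangent and normal vectors are
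\be
e_0=\frac{\partial_v+U\partial_z}{\mc N},\qquad e_1=\sqrt n\,e^{-\gamma/n}\partial_z,\qquad e_\perp=e_0+\frac{B}{\mc N}\partial_r .
\ee
To leading order in $n$ at each order in $1/\sR$, we have $\mc N=\sqrt a\,(1-m/2\sR)$, and the extrinsic curvature is
\be\label{K}
\begin{aligned}
K^0{}_0&=\frac{\alpha}{\sqrt a}+\frac{n\sqrt a\,m}{2\sR}, &
K_{01}&=\frac{\sqrt n}{2}\Big(\frac{\partial_zB}{B}-U'\Big)=\frac{\sqrt n\,(p-m_z)}{2\sR},\\
K_\theta&=\sqrt a\Big(1-\frac{m}{2\sR}\Big), &
K_{11}&=\frac{B\gamma'+\partial_zU}{\mc N}=\frac{2p_z-p^2/m}{2\sqrt a\,\sR}.
\end{aligned}
\ee
Here $K_\theta$ is the eigenvalue along the sphere, and subscripts $z,v$ on functions denote derivatives.

Let $\delta$ denote the $1/\sR$ part of a quantity. The $\mc O(n)$ terms cancel in the trace $\delta K$, so we obtain it from the Gauss equation instead. The matter terms in that equation vary only at $\mc O(n^0)$, and the intrinsic curvature varies by $-2n\,\partial_z^2\mc N/\mc N=n\,m_{zz}/\sR$. Hence
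\be
2K\delta K-2K^0{}_0\,\delta K^0{}_0-2nK_\theta\,\delta K_\theta=\frac{n\,m_{zz}}{\sR}
\quad\Longrightarrow\quad \delta K=\frac{m_{zz}-m}{2\sqrt a\,\sR},
\ee
where we used $K\simeq n\sqrt a$. To the same accuracy the Codazzi constraints read
\be
\begin{aligned}
e_0(nK_\theta)-e_1(K_{01})&=0,\\
-e_0(K_{01})+e_1(K_{11}-K)-K^0{}_0\,e_1(\log\mc N)&=\tfrac12e_\perp(\psi)\,e_1(\psi)=\frac{\sqrt n\,\alpha\,p}{\sqrt a\,\sR}.
\end{aligned}
\ee
Substituting (\ref{K}), the first gives $\partial_vm+\partial_z(p-m_z)=0$, and the second gives
\be
-\partial_v(p-m_z)+\partial_z\Big(2p_z-\frac{p^2}{m}-m_{zz}+m\Big)+\alpha m_z=2\alpha p .
\ee
We arrive at the effective equations
\be\label{eff}
\begin{aligned}
\partial_vm-\partial_z^2m&=-\partial_zp,\\
\partial_vp-\partial_z^2p&=(1+\alpha)\,\partial_zm-\partial_z\Big(\frac{p^2}{m}\Big)-2\alpha p .
\end{aligned}
\ee
At $\alpha=0$ they reduce to the vacuum equations of \cite{EST}. The last term describes the loss of momentum to the scalar. A relaxation of this kind was found at large $D$, at the linear level, for planar branes with axions \cite{AGW}.

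Perturbations $e^{\Omega v+ikz}$ of the uniform string $m=1$, $p=0$ obey $(\Omega+k^2)(\Omega+k^2+2\alpha)=ak^2$, so
\be
\Omega_\pm=-k^2-\alpha\pm\sqrt{\alpha^2+(1+\alpha)k^2}.
\ee
A mode grows precisely when $0<k^2<1-\alpha$. In the original units the threshold is $k_{GL}^2=n(r_+^{-2}-\ell_c^{-2})$. It vanishes at $r_+=\ell_c$, the large $D$ limit of $r_c$, in agreement with \cite{DM}.

\subsection{Late time behavior}

Following \cite{Hydro}, we set $p=mu+m_z$ and $P=\log m$. Then (\ref{eff}) becomes
\be\label{hydro}
m_v+(mu)_z=0,\qquad (mu)_v+\big(mu^2-2mu_z-mP_{zz}-\kappa m\big)_z=-2\alpha mu .
\ee
The mass is conserved, and we normalize the mean of $m$ to one. Using $(mP_{zz})_z=m(P_{zz}+P_z^2/2)_z$, one finds
\be\label{E}
E=\int m\Big(\frac{u^2}{2}+\frac{P_z^2}{2}-\kappa P\Big)dz,\qquad \frac{dE}{dv}=-2\int m\,(u_z^2+\alpha u^2)\,dz .
\ee
The functional $-E$ is the analogue of the entropy used for vacuum branes in \cite{Entropy}. It vanishes on the uniform string.

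\begin{theorem}\label{thm1}
Let $\alpha>0$. For any smooth periodic initial data with $m>0$, the solution of (\ref{eff}) exists for all $v>0$, and $m$ converges uniformly, up to translations in $z$, to a static solution $m_*>0$.

(i) If $\kappa\hat L^2\leq4\pi^2$, then $m_*=1$.

(ii) If $\kappa\hat L^2>4\pi^2$, the non-uniform static solutions are, up to translations, one solution of minimal period $\hat L/j$ for each integer $1\leq j<\sqrt\kappa\hat L/2\pi$. All data with $E<0$ converge to one of them.
\end{theorem}

In case (ii) the open set $E<0$ contains arbitrarily small perturbations of the uniform string. Indeed, $m=1+\epsilon\cos(2\pi z/\hat L)$ and $u=0$ give $E=\frac14\epsilon^2\hat L\,(4\pi^2/\hat L^2-\kappa)+\mc O(\epsilon^3)$. No fine tuning is involved.

\begin{proof}
\emph{Existence.} The system (\ref{eff}) is semilinear parabolic, so its solution continues as long as $m$, $1/m$ and $p$ remain bounded. The function $w=p/m=u+P_z$ satisfies
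\be\label{weq}
w_v+(w-2P_z)w_z-w_{zz}=aP_z-2\alpha w .
\ee
For $\zeta=w_z+a/2$ this gives
\be
\zeta_v+\big[(w-2P_z)\zeta-\zeta_z\big]_z=\tfrac12(1-3\alpha)(\zeta-a/2).
\ee
Multiplying by ${\rm sgn}\,\zeta$ and integrating shows that $\int|w_z|\,dz$ grows at most exponentially. Since $\int mw\,dz$ decays as $e^{-2\alpha v}$ and $\int m\,dz=\hat L$, it follows that $w$ is bounded on finite time intervals. Then $m_v-m_{zz}+(wm)_z=0$ is a linear equation with bounded drift. The two-sided Gaussian bounds on its fundamental solution \cite{Aronson} bound $m$ and $1/m$ on such intervals, and hence also $p$.

\emph{Uniform bounds.} Let $\phi=\sqrt m$ and $I=\int mP_z^2dz=4\int\phi_z^2dz$. We have $\max m\leq1+(\hat LI)^{1/2}$ and $0\leq\int mP\,dz\leq\hat L\log\max m$. Thus $E$ is bounded below, and (\ref{E}) shows that $I$ and $\int mu^2dz$ stay bounded and that
\be\label{diss}
\int_0^\infty\!\!\int m\,(u_z^2+\alpha u^2)\,dz\,dv<\infty .
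\ee
From (\ref{weq}) we get a second identity, of Bresch-Desjardins type \cite{BD},
\be
\frac{d}{dv}\int\frac{mw^2}{2}dz=-\int mw_z^2\,dz+a\int m_zw\,dz-2\alpha\int mw^2dz .
\ee
Both $\int mw^2dz$ and $\int m_zw\,dz$ are bounded. Hence the integral of $mw_z^2$ over the circle and any unit time interval is uniformly bounded. The same holds for $mP_{zz}^2$, because $P_{zz}=w_z-u_z$. Next, $\int mP_z^4dz=-3\int mP_z^2P_{zz}dz$ implies $\int mP_z^4dz\leq9\int mP_{zz}^2dz$. Therefore $\phi_{zz}=\phi\,(P_{zz}/2+P_z^2/4)$ is bounded in $L^2([v,v+1]\times S^1)$, uniformly in $v$.

\emph{Limit points.} By the bound on $I$, any sequence $v_i\to\infty$ has a subsequence along which $m$ converges uniformly to some $m_*=\phi_*^2$. By (\ref{diss}) and the continuity equation, $m$ has the same uniform limit on the whole of $[v_i,v_i+1]$. Interpolating with the bound on $\phi_{zz}$, we find that $\phi_z$ converges strongly in $L^2$ on these intervals, and that $\phi_*\in H^2$. All terms of (\ref{hydro}) that contain $u$ tend to zero as distributions, while $mP_{zz}=m_{zz}-4\phi_z^2$. Thus
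\be
2\phi_*\partial_z^2\phi_*-2(\partial_z\phi_*)^2+\kappa\phi_*^2=\tau
\ee
for a constant $\tau$. Suppose that $\phi_*(z_0)=0$. Then also $\partial_z\phi_*(z_0)=0$, and $\partial_z^2\phi_*$ can be square integrable near $z_0$ only if $\tau=0$. But then $P_{zz}=-\kappa$ on each component of $\{m_*>0\}$, so $m_*$ cannot vanish at its ends. This contradiction shows that $m_*>0$, and its logarithm solves the static equation
\be\label{static}
P_{zz}=\tau e^{-P}-\kappa .
\ee

\emph{Static solutions.} Integrating (\ref{static}) shows that $\tau$ has the sign of $\kappa$. Differentiating it and multiplying by $P_z$ gives $\int P_{zz}^2dz=\tau\int e^{-P}P_z^2dz$, so $P$ is constant if $\kappa\leq0$. For $\kappa>0$, the variable $x=P-\log(\tau/\kappa)$ oscillates, in the time $\sqrt\kappa z$, in the potential $e^{-x}+x-1$.

Its period $T(\mc E)$ at energy $\mc E$ increases strictly from $2\pi$ to $\infty$. This is classical, and we recall the Laplace transform argument \cite{Rothe}. Integration over phase space gives
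\be
\int_0^\infty T(\mc E)e^{-t\mc E}d\mc E=\sqrt{\frac{2\pi}{t}}\;e^tt^{-t}\,\Gamma(t)=\frac{2\pi}{t}e^{\mc B(t)} .
\ee
Binet's function $\mc B$ is the Laplace transform of a positive function, and hence so is $e^{\mc B}-1$. Thus $T-2\pi$ is the integral of a positive function. It is unbounded because $\mc B(t)\to\infty$ as $t\to0$. The condition $T(\mc E)=\sqrt\kappa\hat L/j$ now yields the stated list, with $\tau$ fixed by the mean of $m$.

Finally, the set of limit points is connected and lies in a finite union of disjoint compact translation orbits, so it lies in one of them. By lower semicontinuity, the value of $E$ at $m_*$ does not exceed its initial value. If the latter is negative, then $m_*\neq1$.
\end{proof}

\section{Finite $D$ study}
\subsection{Setup}

We now fix $D\geq5$, write $N=D-3$, use units with $\ell_c=1$, and return to the unscaled coordinate $z$. The uniform string has horizon area $A_u=\omega_Nr_+^NL$, where $\omega_N$ is the volume of the unit sphere. For time-symmetric data $(h,\psi)$, with vanishing extrinsic curvature and $\partial_t\psi=0$, the only constraint is
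\be\label{ham}
R_h+(N+1)^2=\tfrac12|\nabla\psi|^2 .
\ee
We call a smooth solution on $[-s_0,\infty)\times S^1\times S^N$ \emph{admissible} if it coincides with the static slice of the uniform string outside a compact set, and its inner boundary is outer trapped. Such data have exactly the mass and asymptotics of the uniform string. Let $A_{\min}$ be the infimum of the areas of hypersurfaces that separate the inner boundary from infinity.

\begin{theorem}\label{thm2}
Let $D\geq5$.

(a) If $r_+<r_c$, there are $c,L_0>0$ with the following property. For each $L\geq L_0$ there is a family of admissible data, labelled by $0<\epsilon\leq1$, which tends smoothly to the uniform string as $\epsilon\to0$ and satisfies $A_{\min}\geq(1+c\epsilon^2)A_u$.

(b) If $r_+<\ell_c$, then for every
\be
\rho<\frac12\Big(\frac{r_+}{\ell_c}+\frac{\ell_c}{r_+}\Big)
\ee
and all sufficiently large $L$ there are admissible data with $A_{\min}>\rho A_u$. In particular one can take $\rho>1$.
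\end{theorem}

The dynamical consequence follows from a standard argument, used for near-extremal branes in \cite{HM} and for vacuum strings in \cite{FMR}. Suppose that such data evolve, with no energy injected from the boundary, into a black hole with a regular exterior that settles down to a uniform string. The event horizon encloses the trapped boundary, so its initial area is at least $A_{\min}$. The scalar obeys the null energy condition, so this area cannot decrease. The final string has the same $L$ and no more mass, so its area is at most $A_u$. This is impossible when $A_{\min}>A_u$.

To prove the theorem we let the mass parameter vary slowly along the string, as Hollands and Wald did for linearized vacuum perturbations \cite{HW}. We need to solve (\ref{ham}) exactly while leaving the far region unchanged, in the spirit of \cite{Corvino}. We keep the volume form of the $z$-slices fixed, a device also used in \cite{MS}, which turns the constraint into an ordinary differential equation. The scalar field is then used to complete the gluing.

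\subsection{Initial data}

Let $\bar\mu$ be the mass parameter of the uniform string. Write its transverse geometry as $ds^2+\bar r(s)^2d\Omega_N^2$, where $s\in\mathbb R$ is the signed distance from the throat. We look for data of the form
\be\label{ansatz}
h=b^2dz^2+g_z,\qquad g_z=e^{-2N\sigma}ds^2+\bar r^2e^{2\sigma}d\Omega_N^2,\qquad \psi=\lambda(z+\eta),
\ee
where $b,\sigma,\eta$ depend on $(s,z)$. We put $r=\bar re^\sigma$. The slices of constant $z$ are minimal, and the squared norm of their second fundamental form is $N(N+1)\sigma_z^2/b^2$. Let $\Delta_z$ be the Laplacian of $g_z$, and write its scalar curvature as $-N(N+1)+Q$. Then $R_h=-N(N+1)+Q-2\Delta_zb/b-N(N+1)\sigma_z^2/b^2$, and (\ref{ham}) becomes
\be\label{ode0}
2\Delta_zb=(N+1+Q)\,b-(N+1)\Big[\frac{(1+\eta_z)^2+N\sigma_z^2}{b}+e^{2N\sigma}\eta_s^2\,b\Big].
\ee
No $z$-derivative of $b$ appears. We will choose $\sigma$ and $\eta$, and then solve for $b$.

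\emph{The slices.} The two-ended Schwarzschild-AdS slice with any $\mu>0$ can be put in the form $g_z$, with some $\sigma=\sigma_\mu(s)$ and $Q=0$, by matching its volume element to $\bar r^Nds$. This leaves one additive constant free. We fix it by requiring, at large $s$,
\be\label{match}
\int_{\bar r}^{r}\frac{t^Ndt}{\sqrt{f_{\bar\mu}(t)}}=\int_r^\infty t^N\Big(\frac{1}{\sqrt{f_\mu(t)}}-\frac{1}{\sqrt{f_{\bar\mu}(t)}}\Big)dt .
\ee
Differentiating gives $r^Ndr/\sqrt{f_\mu}=\bar r^Nds$, as it should. The function $\sigma_\mu(s)$ is smooth in $(\mu,s)$ and vanishes for $\mu=\bar\mu$.

Substitute $t=\bar r\tilde t$ in (\ref{match}) and divide by $\bar r^N$. The result is an analytic relation among $\sigma$, $\xi=1/\bar r$ and $\nu=(\mu-\bar\mu)\xi^{N+1}$, whose $\sigma$-derivative at the origin is one. By the implicit function theorem, at large $s$,
\be\label{Phi}
\sigma_\mu=\Phi(\xi,\nu),\qquad \Phi\ \text{analytic near }(0,0),\qquad \Phi(\xi,0)=0 .
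\ee
Derivatives with respect to $s$ preserve this form, because
\be\label{rbar}
\bar r_s/\bar r=\sqrt{1+\xi^2-\bar\mu\xi^{N+1}}=1+\mc O(e^{-2s}).
\ee

Now fix a smooth function $\varphi$ of period one and zero mean, with $\bar\mu+\varphi>0$. Also fix a smooth cutoff $0\leq\vartheta\leq1$, equal to one on $(-\infty,0]$ and to zero on $[1,\infty)$. We set
\be
\mu(z)=\bar\mu+\epsilon\,\varphi(z/L),\qquad \sigma(s,z)=\vartheta(s-S)\,\sigma_{\mu(z)}(s),
\ee
with $0<\epsilon\leq1$, $L\geq1$ and $S$ large. We choose $s_0$ such that $s=-s_0$ lies behind the throat for every $\mu$ in the range of $\bar\mu+\varphi$. Below, $q(s)=e^{-(N+1)s}$, brackets denote the average over $z$, and $C$ denotes constants independent of $\epsilon$, $L$ and $S$. For $s\geq-s_0$, smoothness and (\ref{Phi}) give
\be\label{est1}
|\sigma|+|\sigma_s|\leq C\epsilon q,\qquad |\sigma_z|\leq C\epsilon q/L .
\ee

\emph{The scalar.} The curvature error $Q$ is supported in $S\leq s\leq S+1$. There it is a smooth function of $(s-S,\xi,\nu)$ that vanishes at $\nu=0$. Its part linear in $\nu$ has zero average, because $\langle\mu\rangle=\bar\mu$. Hence
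\be\label{est2}
|Q|+|Q_s|\leq C\epsilon q,\qquad |\langle Q\rangle|\leq C\epsilon^2q^2 .
\ee
We cancel the oscillating part of $Q$ by choosing
\be
\eta(s,z)=\frac{1}{2(N+1)}\int_0^z\big(Q-\langle Q\rangle\big)\,dz' .
\ee
This function is periodic in $z$ and supported in $S\leq s\leq S+1$. It obeys $|\eta_z|\leq C\epsilon q$ and $|\eta_s|\leq C\epsilon Lq$. The constraint (\ref{ode0}) now reads
\be\label{ode}
\begin{aligned}
2\Delta_zb&=(N+1+Q)\Big(b-\frac1b\Big)+J,\\
J&=\frac{\langle Q\rangle}{b}-(N+1)\Big[\frac{\eta_z^2+N\sigma_z^2}{b}+e^{2N\sigma}\eta_s^2\,b\Big].
\end{aligned}
\ee
The source $J$ is of second order in $\epsilon$. We take $S$ independent of $\epsilon$ and so large that $q(S)\leq L^{-4}$. As long as $|b-1|\leq1/2$, the estimates above give
\be\label{Jest}
\int\frac{|J|}{q}\,ds\leq C\epsilon^2\big(L^{-2}+L^2q(S)\big)\leq\frac{C\epsilon^2}{L^2}.
\ee

\emph{The function $b$.} For $s\geq S+1$ we put $b=1$, so the data there are exactly those of the uniform string. For each $z$ we integrate (\ref{ode}) inward from $s=S+1$, starting with $b=1$ and $b_s=0$. We have
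\be
\Delta_zb=e^{2N\sigma}\big[b_{ss}+N(\bar r_s/\bar r+2\sigma_s)\,b_s\big],
\ee
and $q\leq Ce^{-2s}$ on $s\geq-s_0$. By (\ref{rbar})--(\ref{est2}), the function $X=b-1$ therefore satisfies
\be
X_{ss}+NX_s-(N+1)X=F,\qquad |F|\leq C\big[e^{-2s}(|X|+|X_s|)+X^2+|J|\big],
\ee
as long as $|X|\leq1/2$. Equivalently,
\be
X(s)=\int_s^{S+1}\frac{e^{(N+1)(t-s)}-e^{-(t-s)}}{N+2}\,F(t)\,dt .
\ee
The kernel and its $s$-derivative are bounded by $Cq(s)/q(t)$. Let $Z=(|X|+|X_s|)/q$. While $Z\leq1$ and $|X|\leq1/2$, we have $X^2\leq Ce^{-2s}|X|$, and (\ref{Jest}) gives
\be
Z(s)\leq\frac{C\epsilon^2}{L^2}+C\int_s^{S+1}e^{-2t}Z(t)\,dt .
\ee
Gronwall's inequality yields $Z\leq C\epsilon^2/L^2$. For $L$ above a threshold independent of $\epsilon$, this strictly improves both assumed bounds. The solution therefore extends to $s=-s_0$, and
\be\label{best}
|b-1|+|b_s|\leq\frac{C\epsilon^2}{L^2}\qquad\text{for all } s\geq-s_0 .
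\ee
By smooth dependence of ordinary differential equations on parameters, $b$ is smooth and periodic in $z$. For the same reason, at fixed $L$ the data tend smoothly to the uniform ones as $\epsilon\to0$.

The inner boundary has mean curvature $e^{N\sigma}(b_s/b+Nr_s/r)$ with respect to the normal pointing to infinity. By the choice of $s_0$, the ratio $r_s/r$ is negative there and bounded away from zero. By (\ref{best}), the mean curvature is then negative for large $L$. For time-symmetric data it equals the outward null expansion, so the data are admissible.

\subsection{Horizon area}

Let $r_h(\mu)$ be the root of $f_\mu$, and define $\mc A(\mu)=r_h(\mu)^N$. On each slice $r\geq r_h(\mu(z))$. For $s\leq S$ this holds because the slice is Schwarzschild-AdS, and for $s\geq S$ because $r$ is large.

A hypersurface separating the inner boundary from infinity meets every line of constant $z$ and constant angles, so it projects onto $S^1\times S^N$. Moreover $h\geq b^2dz^2+r^2d\Omega_N^2$ as quadratic forms. With (\ref{best}) we conclude that
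\be\label{area}
A_{\min}\geq\Big(1-\frac{C\epsilon^2}{L^2}\Big)\,\omega_NL\,\big\langle\mc A(\mu(z))\big\rangle,
\qquad\text{while}\qquad A_u=\omega_NL\,\mc A(\bar\mu).
\ee
The average in (\ref{area}) does not depend on $L$. From $\mu=r_h^{N-1}(1+r_h^2)$ we obtain
\be\label{thermo}
\frac{d\mc A}{d\mu}=\frac{Nr_h}{N-1+(N+1)r_h^2},\qquad \frac{\mc A}{\mu}=\frac{r_h}{1+r_h^2}\leq\frac12 .
\ee

For part (a), the first formula shows that $d^2\mc A/d\mu^2>0$ when $r_h^2<(N-1)/(N+1)=r_c^2$. Take $\varphi(x)=\varphi_0\cos2\pi x$, with $\varphi_0>0$ so small that $\bar\mu\pm\varphi_0$ lie in this range. Then $\langle\mc A\rangle\geq(1+2c\epsilon^2)\mc A(\bar\mu)$ for some $c>0$ and all $\epsilon\leq1$. For $L\geq L_0$, with $L_0$ independent of $\epsilon$, (\ref{area}) gives $A_{\min}\geq(1+c\epsilon^2)A_u$.

For part (b), $r_+<1$ means $\bar\mu<2$, and we have $\mc A(2)=1$ and $\mc A(0)=0$. Take $\epsilon=1$. Let $\bar\mu+\varphi$ be a smooth positive function with mean $\bar\mu$, approximating the step function that equals $2$ on a fraction $\bar\mu/2$ of the circle and $0$ on the rest. Then $\langle\mc A\rangle$ is as close as we wish to
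\be
\frac{\bar\mu}{2}=\frac12\Big(r_++\frac{1}{r_+}\Big)\mc A(\bar\mu).
\ee
Fixing such a $\varphi$ and taking $L$ large in (\ref{area}) completes the proof of Theorem \ref{thm2}.\hfill$\Box$

\medskip
The data in part (b) describe a phase separation into a thick segment at the Hawking-Page radius and a very thin one. For $r_+\geq\ell_c$, (\ref{thermo}) shows that $\mc A$ coincides with its concave envelope at $\bar\mu$, so no profile $\mu(z)$ increases $\langle\mc A\rangle$. The Hawking-Page radius is thus the exact limit of this mechanism.

\section{Final remark}

We revisited the nonlinear dynamics of the homogeneous AdS black string and found that its GL instability persists. At large $D$ the scalar field does not constrain the momentum density. It damps the motion through the friction term in (\ref{eff}), and unstable strings relax to non-uniform ones for an open set of perturbations. At every finite $D\geq5$, long strings with $r_+<r_c$ have arbitrarily small perturbations that cannot return to a uniform string. Long strings with $r_c\leq r_+<\ell_c$ have finite perturbations of the same mass with this property. A comparable metastable window is known for the warped AdS strings of pure gravity \cite{Tsunami}. Theorem \ref{thm2} extends to the $p$-branes of \cite{CO}, since adding flat directions with their own linear scalars leaves (\ref{ham}) unchanged in units of $\ell_c$.

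The two results have different scopes. Theorem \ref{thm1} identifies the end state, but it concerns the effective equations, whose derivation is a formal expansion in $1/D$. Theorem \ref{thm2} is exact, but it only excludes a uniform end state, and the length $L_0$ it provides is not optimal. It does not decide whether the horizon becomes a static non-uniform string or pinches off at finite $D$. It also remains open whether uniform strings with $r_+\geq\ell_c$ maximize the horizon area among all data of given mass, as Theorem \ref{thm1}(i) suggests.

\begin{thebibliography}{99}
\bibitem{GL} R.~Gregory and R.~Laflamme, ``Black strings and p-branes are unstable,'' Phys. Rev. Lett. {\bf 70} (1993) 2837, hep-th/9301052.
\bibitem{LP} L.~Lehner and F.~Pretorius, ``Black strings, low viscosity fluids, and violation of cosmic censorship,'' Phys. Rev. Lett. {\bf 105} (2010) 101102.
\bibitem{EST} R.~Emparan, R.~Suzuki and K.~Tanabe, ``Evolution and endpoint of the black string instability: large $D$ solution,'' Phys. Rev. Lett. {\bf 115} (2015) 091102, arXiv:1506.06772.
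\bibitem{Phases} R.~Emparan, R.~Luna, M.~Mart\'inez, R.~Suzuki and K.~Tanabe, ``Phases and stability of non-uniform black strings,'' arXiv:1802.08191.
\bibitem{CO} A.~Cisterna and J.~Oliva, ``Exact black strings and p-branes in general relativity,'' Class. Quant. Grav. {\bf 35} (2018) 035012, arXiv:1708.02916.
\bibitem{CHO} A.~Cisterna, C.~Henr\'iquez-B\'aez and J.~Oliva, ``Stabilizing homogeneous black strings in AdS,'' JHEP {\bf 01} (2020) 052, arXiv:1909.05404.
\bibitem{HB} C.~Henr\'iquez-B\'aez, ``On the stability of homogeneous black strings in AdS,'' arXiv:2110.08328.
\bibitem{DM} A.~Dhumuntarao and R.~Mahbub, ``Gravitational instabilities of uniform black strings in AdS,'' arXiv:2110.08334.
\bibitem{GM} S.~S.~Gubser and I.~Mitra, ``Instability of charged black holes in anti-de Sitter space,'' hep-th/0009126.
\bibitem{LZ} P.-C.~Li and C.-Y.~Zhang, ``On AdS black strings at large $D$,'' arXiv:2112.11886.
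\bibitem{largeD} R.~Emparan, R.~Suzuki and K.~Tanabe, ``The large $D$ limit of general relativity,'' JHEP {\bf 06} (2013) 009, arXiv:1302.6382.
\bibitem{Tsunami} R.~Emparan, D.~Licht, R.~Suzuki, M.~Toma\v{s}evi\'c and B.~Way, ``Black tsunamis and naked singularities in AdS,'' arXiv:2112.07967.
\bibitem{LSW} D.~Licht, R.~Suzuki and B.~Way, ``The large $D$ effective theory of black strings in AdS,'' arXiv:2211.04333.
\bibitem{ERW} R.~Emparan, J.~Rafecas-Ventosa and B.~Way, ``General effective theories of black holes in the large $D$ limit,'' arXiv:2512.14186.
\bibitem{HP} S.~W.~Hawking and D.~N.~Page, ``Thermodynamics of black holes in anti-de Sitter space,'' Commun. Math. Phys. {\bf 87} (1983) 577.
\bibitem{AGW} T.~Andrade, S.~A.~Gentle and B.~Withers, ``Drude in D major,'' arXiv:1512.06263.
\bibitem{Hydro} R.~Emparan, K.~Izumi, R.~Luna, R.~Suzuki and K.~Tanabe, ``Hydro-elastic complementarity in black branes at large $D$,'' arXiv:1602.05752.
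\bibitem{Entropy} T.~Andrade, R.~Emparan, A.~Jansen, D.~Licht, R.~Luna and R.~Suzuki, ``Entropy production and entropic attractors in black hole fusion and fission,'' arXiv:2005.14498.
\bibitem{Aronson} D.~G.~Aronson, ``Non-negative solutions of linear parabolic equations,'' Ann. Scuola Norm. Sup. Pisa {\bf 22} (1968) 607.
\bibitem{BD} D.~Bresch and B.~Desjardins, ``Existence of global weak solutions for a 2D viscous shallow water equations and convergence to the quasi-geostrophic model,'' Commun. Math. Phys. {\bf 238} (2003) 211.
\bibitem{Rothe} F.~Rothe, ``The periods of the Volterra-Lotka system,'' J. Reine Angew. Math. {\bf 355} (1985) 129.
\bibitem{HM} G.~T.~Horowitz and K.~Maeda, ``Inhomogeneous near-extremal black branes,'' hep-th/0201241.
\bibitem{FMR} P.~Figueras, K.~Murata and H.~S.~Reall, ``Black hole instabilities and local Penrose inequalities,'' Class. Quant. Grav. {\bf 28} (2011) 225030, arXiv:1107.5785.
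\bibitem{HW} S.~Hollands and R.~M.~Wald, ``Stability of black holes and black branes,'' Commun. Math. Phys. {\bf 321} (2013) 629, arXiv:1201.0463.
\bibitem{Corvino} J.~Corvino, ``Scalar curvature deformation and a gluing construction for the Einstein constraint equations,'' Commun. Math. Phys. {\bf 214} (2000) 137.
\bibitem{MS} C.~Mantoulidis and R.~Schoen, ``On the Bartnik mass of apparent horizons,'' Class. Quant. Grav. {\bf 32} (2015) 205002.
\end{thebibliography}

\end{document}
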